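\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathrel{\mathscr R}}
\renewcommand{\L}{\mathrel{\mathscr L}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\IG}{\operatorname{IG}}
\newcommand{\RIG}{\operatorname{RIG}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\M}{\mathcal M}
\newcommand{\Sym}{\mathcal S}
\newcommand{\bn}{\mathbf n}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\te}{\widetilde e}
\newcommand{\tX}{\widetilde X}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

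\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title{Free idempotent-generated semigroups, Steinberg groups,\\ and presentations for endomorphism monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a ring $R$, let $H$ be the maximal subgroup of the free idempotent-generated semigroup over $M_n(R)$ at the standard idempotent of rank $r\geq1$. We show that $H$ is governed by algebraic $K$-theory. For every commutative ring, and for $r\leq n-3$, we identify $H$ with the block diagonal part of the Steinberg group $\St_n(R)$, modulo the image of $\St_{n-r}(R)$. This places $H$ in an exact sequence with the unstable groups $K_1$ and $K_2$. For an arbitrary ring, $H\cong\GL_r(R)$ as soon as $n-r$ exceeds the stable rank, and this bound is sharp. We also calculate the corresponding groups for every independence algebra $A$. When $A$ has finite rank, we give presentations for $\End(A)$, for its singular part, and for all of its proper ideals; the first of these solves a problem mentioned by Feng, Al-Aadhami, Dolinka, East and Gould. As an application, we show that for $R=C(S^d)$, $r=1$ and $n\geq4$, the group $H$ is an extension of the unit group of $R$ by the homotopy group $\pi_{d+1}(S^{n-1})$.

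\emph{Keywords}: Free idempotent-generated semigroups, presentations, Steinberg groups, independence algebras, stable rank.

MSC: 20M05; 20M20; 19C09; 08A35.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

Idempotents, endomorphism monoids and presentations meet in a simple question: what relations hold between the idempotent endomorphisms of a free algebra? Howie \cite{Howie1966} showed that the singular transformations of a finite set are products of idempotents, and Erdos \cite{Erdos} did the same for matrices over a field. Fountain and Lewin \cite{FL} united these theorems in the setting of \emph{independence algebras} \cite{Gould}, which include sets, vector spaces, affine spaces and free group acts. Defining relations have been found one class at a time. East \cite{East} treated singular transformations, and the ideals of transformation monoids have recently been studied by Ru\v skuc and Yayi \cite{RY}. Feng, Al-Aadhami, Dolinka, East and Gould \cite{FADEG} gave presentations for singular wreath products, which cover the case of free group acts. They also pointed out that they knew of no presentation for the endomorphism monoid of a general independence algebra. Presentations for the associated monoids of partial endomorphisms are reduced to this missing case in \cite{CDEGZ}.

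The most basic relations between the idempotents of a semigroup define the \emph{free idempotent-generated semigroup} $\IG(E)$ of Nambooripad and Easdown \cite{Nambooripad,Easdown}. Its maximal subgroups measure how far these relations fall short of a presentation. They are fundamental groups of certain complexes \cite{BMM2009}, and every group occurs \cite{GR}, so the problem is to calculate them in natural examples. For an idempotent of rank $r\geq1$ in the endomorphism monoid of an algebra of rank $n$, the answer is $\Sym_r$ for sets \cite{GRTn} and $G\wr\Sym_r$ for free $G$-acts \cite{DGY}, provided $r\leq n-2$. For matrices over a division ring $Q$ it is $\GL_r(Q)$ when $r=1$ and $n\geq3$ \cite{BMM2010}, and when $r<n/3$ \cite{DG}. Yang and Gould \cite{YG} dealt with $r=1$ for independence algebras without constants. In all of these results, the group is just the automorphism group of the image of the idempotent.

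Here we explain this pattern, and find what replaces it when it fails. Let $H$ be the maximal subgroup at the standard idempotent of rank $r$ in $M_n(R)$, and put $m=n-r$. Our main result describes $H$ as a subquotient of the Steinberg group, for \emph{every} commutative ring $R$ and all $m\geq3$. It gives an exact sequence
\[
K_{2,m}(R)\to K_{2,n}(R)\to H\to\GL_r(R)\times K_{1,m}(R)\to K_{1,n}(R),
\]
in which the outer terms are the unstable algebraic $K$-groups. Thus, the assertion that the natural map $H\to\GL_r(R)$ is an isomorphism is \emph{equivalent} to stability statements for $K_1$ and $K_2$. Half of the argument works for all rings, and shows that $H\cong\GL_r(R)$ whenever $m$ exceeds the stable rank. Outside this range, $H$ contains information that is invisible in $\GL_r(R)$, including the homotopy groups of spheres. For independence algebras, the stability theorems are replaced by connectivity properties of matroids. These let us calculate the maximal subgroups and solve the presentation problem from \cite{FADEG}.

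The idea of using a covering of the Graham--Houghton complex comes from \cite{BMM2010}. Coset complexes are a familiar tool in unstable $K$-theory \cite{SuslinStab}, and our commutator calculations are in the style of \cite{Milnor,vdK}. The device of splitting a vector into summands with a zero coordinate is due to Suslin \cite{Suslin}.

The article is arranged as follows. Section \ref{sect:prelim} records the results we quote. Section \ref{sect:rings} treats arbitrary rings (Theorem \ref{thm:stable}) and then commutative rings (Theorem \ref{thm:main}). In Section \ref{sect:ind}, we find the maximal subgroups for independence algebras (Theorem \ref{thm:ind}). Section \ref{sect:pres} contains the presentations for the ideals of $\End(A)$, including its singular part (Theorem \ref{thm:ideals}), and for $\End(A)$ itself (Theorem \ref{thm:End}). The application to Banach algebras and spheres is in Section \ref{sect:spheres} (Theorem \ref{thm:Banach} and Corollary \ref{cor:spheres}).

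\section{Preliminaries}\label{sect:prelim}

Maps are composed from left to right. We write $[g,h]=ghg^{-1}h^{-1}$ and $f^g=g^{-1}fg$, and we often use the identity $[gh,z]=g[h,z]g^{-1}[g,z]$. For general semigroup theory, see \cite{Howie}.

Let $S$ be a semigroup with set of idempotents $E$. For $e,f\in E$, we have $e\R f$ if and only if $ef=f$ and $fe=e$, and dually for $\L$. The semigroup $\IG(E)$ has generating set $E$, and a relation $e\cdot f=ef$ whenever $\{ef,fe\}\cap\{e,f\}\neq\emptyset$. We write $H(e)$ for its maximal subgroup at $e$, and $\theta$ for the natural homomorphism from $H(e)$ to the maximal subgroup of $S$ at $e$.

A \emph{square} is an array $\mat efgh$ of idempotents with $e\R f\L h\R g\L e$. It is \emph{singular} if, possibly after interchanging its rows or its columns, some $\eta\in E$ satisfies either
\[
\eta e=e,\ \ \eta g=g,\ \ e\eta=f,\ \ g\eta=h \qquad\text{or}\qquad e\eta=e,\ \ f\eta=f,\ \ \eta e=g,\ \ \eta f=h.
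\]
We call these the \emph{horizontal} and \emph{vertical} cases. A singular square is a rectangular band.

The \emph{Graham--Houghton complex} has a vertex for each $\R$-class and each $\L$-class of idempotents, an edge for each $e\in E$, and a $2$-cell for each singular square. The edge $e$ joins its $\R$-class (its \emph{$\R$-end}) to its $\L$-class (its \emph{$\L$-end}). We take midpoints of edges as base points. A path is then given by a \emph{chain} $e_0,\ldots,e_k$ of idempotents, in which consecutive terms are $\R$- or $\L$-related. The next result is from \cite{BMM2009} for regular semigroups. The general case is \cite[Theorem 5]{GR}, where it is expressed as a presentation; see also \cite[Section 2]{DG}.

\begin{thm}\label{thm:GH}
Sending a closed chain $e=e_0,\ldots,e_k=e$ to the product $e_0\cdots e_k$ gives an isomorphism from the fundamental group of the Graham--Houghton complex at $e$ to $H(e)$. \qed
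\end{thm}

Rings are non-zero, associative and unital. For $n\geq3$, the \emph{Steinberg group} $\St_n(R)$ has generators $x_{ab}(t)$, for distinct $a,b\in\bn=\{1,\ldots,n\}$ and $t\in R$, and relations
\[
x_{ab}(s)x_{ab}(t)=x_{ab}(s+t),\qquad
[x_{ab}(s),x_{cd}(t)]=\begin{cases}1&\text{if $b\neq c$ and $a\neq d$}\\ x_{ad}(st)&\text{if $b=c$ and $a\neq d$.}\end{cases}
\]
The homomorphism $\phi:\St_n(R)\to\GL_n(R)$ sends $x_{ab}(t)$ to the elementary matrix $u_{ab}(t)$. Its image is $\EL_n(R)$, the group generated by elementary matrices. We write $K_{2,n}(R)=\ker\phi$ and $K_{1,n}(R)=\GL_n(R)/\EL_n(R)$. If a set of pairs $(a,b)$ forms an \emph{acyclic} digraph, then $\phi$ is injective on the subgroup generated by the corresponding $x_{ab}(t)$ \cite[Section 9]{Milnor}.

The two parts of the next result are from \cite{Suslin} and \cite{vdK}, respectively.

\begin{thm}\label{thm:SvdK}
If $R$ is commutative, then
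\begin{itemize}
\item[\emph{(i)}] $\EL_n(R)$ is normal in $\GL_n(R)$ for $n\geq3$; and
\item[\emph{(ii)}] $K_{2,n}(R)$ is central in $\St_n(R)$ for $n\geq4$. \qed
\end{itemize}
\end{thm}

We write $\sr(R)$ for the Bass stable rank of $R$, normalised so that fields have stable rank $1$. In the following stability theorem, (i) and (ii) are due to Bass and Vaserstein \cite{Bass,Vas69}, and (iii) to Dennis and Vaserstein \cite{Dennis,Vas75}. We regard $\GL_m(R)$ as the lower right block of $\GL_n(R)$.

\begin{thm}\label{thm:stability}
If $n>m>\sr(R)$, then
\begin{itemize}
\item[\emph{(i)}] $\GL_n(R)=\EL_n(R)\GL_m(R)$;
\item[\emph{(ii)}] $\EL_n(R)\cap\GL_m(R)=\EL_m(R)$; and
\item[\emph{(iii)}] $K_{2,n}(R)$ lies in the subgroup generated by the $x_{ab}(t)$ with $a,b>n-m$. \qed
\end{itemize}
\end{thm}

Finally, we need two facts about matroids. The \emph{independence complex} of a matroid has the finite independent sets as its simplices. In finite rank, the \emph{basis graph} has the bases as its vertices, and two bases are adjacent if they differ by a single exchange. For (i) below see \cite{Bjorner}, and for (ii) see \cite{Maurer}. Both parts extend from finite to finitary matroids, since any path lies in a finite restriction of sufficiently large rank.

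\begin{thm}\label{thm:matroid}
\begin{itemize}
\item[\emph{(i)}] The independence complex is connected in rank at least $2$, and simply connected in rank at least $3$.
\item[\emph{(ii)}] In finite rank $n$, the basis graph is connected. It becomes simply connected on filling its triangles and induced $4$-cycles. The bases in any such cycle have at least $n-2$ elements in common. \qed
\end{itemize}
\end{thm}

\section{Matrix monoids and Steinberg groups}\label{sect:rings}

Throughout this section, $R$ is a ring, $r\geq1$, $m\geq2$ and $n=r+m$. Matrices are written in blocks of sizes $r$ and $m$, and $u\oplus\ell$ denotes $\mat u00\ell$. The letters $i,j,i',j'$ range over $\{1,\ldots,r\}$, and $k,l$ over $\{r+1,\ldots,n\}$. Put $e=1\oplus0\in M_n(R)$ and $H=H(e)$, so that $\theta$ maps $H$ to $\GL_r(R)$. Let $X$ be the component of the Graham--Houghton complex of $M_n(R)$ containing $e$. Let $\tX$ be its universal cover, and fix an edge $\te$ over $e$.

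For an $r\times m$ matrix $\al$ and an $m\times r$ matrix $\be$, put
\[
x^+(\al)=\prod_{i,k}x_{ik}(\al_{ik}),\qquad x^-(\be)=\prod_{k,i}x_{ki}(\be_{ki}),\qquad u^+(\al)=\mat1\al01,\qquad u^-(\be)=\mat10\be1.
\]
Let $B^0$ be the subgroup of $\St_n(R)$ generated by all the $x_{kl}(t)$. By the Steinberg relations, $B^0$ normalises the groups $\{x^+(\al)\}$ and $\{x^-(\be)\}$, and acts on them through its matrices. We define
\[
B^+=B^0\{x^+(\al)\},\qquad B^-=B^0\{x^-(\be)\},\qquad \Lambda=\{g\in\St_n(R):\phi(g)\text{ is block diagonal}\}.
\]

\subsection{Arbitrary rings}

Conjugation by $\GL_n(R)$ gives an action on the Graham--Houghton complex. The idempotents $\R$-related to $e$ are the matrices $e^{u^+(\al)}=\mat1\al00$, and those $\L$-related to $e$ are the matrices $e^{u^-(\be)}=\mat10{-\be}0$.

Suppose $\al\be=0$, and write $a=u^+(\al)$ and $b=u^-(\be)$. Then $[a,b]=1\oplus(1-\be\al)$ commutes with $e$. So $e^{ab}=e^{ba}$, and we have a square
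\[
\Sigma(\al,\be)=\begin{bmatrix}e&e^a\\ e^b&e^{ab}\end{bmatrix}.
\]

\begin{lemma}\label{lem:squares}
The singular squares containing $e$ are the squares $\Sigma(\al,\be)$ for which some idempotent $p\in M_m(R)$ satisfies $\al p=0$ and $p\be=\be$.
\end{lemma}

\begin{proof}
A square containing $e$ is determined by the two neighbours of $e$. These are $e^a$ and $e^b$, for some $a=u^+(\al)$ and $b=u^-(\be)$. Suppose the square is horizontally singular. Wherever $e$ sits in the array, we have $\eta e=e$, $\eta e^b=e^b$ and $e\eta=e^a\eta$. The first equation gives $\eta=\mat1*0p$ with $p$ idempotent. The other two give $p\be=\be$ and $\al p=0$, whence $\al\be=0$. Dually, the vertical case gives an idempotent $p'$ with $\al p'=\al$ and $p'\be=0$, and we take $p=1-p'$. Conversely, given $p$, the idempotent $\eta=\mat1\al0p$ shows that $\Sigma(\al,\be)$ is singular.
\end{proof}

We will twice use the following observation. Let $Y$ be a covering of the graph underlying $X$, and let $y$ be an edge over $e$. Suppose $\hat a$ and $\hat b$ are automorphisms of $Y$ covering $a$ and $b$, where $\hat a$ fixes the $\R$-end of $y$, and $\hat b$ fixes its $\L$-end. Then $y\hat b\hat a,\,y\hat a,\,y,\,y\hat b,\,y\hat a\hat b$ is a lift of the boundary of $\Sigma(\al,\be)$. Hence
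\begin{equation}\label{eq:closes}
\text{this lift is closed}\quad\Longleftrightarrow\quad[\hat a,\hat b]\text{ fixes }y.
\end{equation}

\begin{prop}\label{prop:action}
The group $\St_n(R)$ acts on $\tX$ in such a way that
\begin{itemize}
\item[\emph{(i)}] each $g$ covers conjugation by $\phi(g)$;
\item[\emph{(ii)}] $B^+$ fixes the $\R$-end of $\te$, $B^-$ fixes its $\L$-end, and $B^0$ fixes $\te$;
\item[\emph{(iii)}] the action is transitive on edges; and
\item[\emph{(iv)}] if $\phi(g)=u\oplus\ell$, then $\theta$ sends the element of $H$ determined by a path from $\te$ to $\te g$ to $u$.
\end{itemize}
\end{prop}

\begin{proof}
Let $G$ be the group of pairs consisting of an invertible matrix that preserves $X$ and a lift of its action to $\tX$. The group $P^+$ of invertible matrices $\mat1*0*$ fixes the $\R$-end of $e$. Each of its elements has a unique lift fixing the $\R$-end of $\te$, and this embeds $P^+$ in $G$. Using the $\L$-end, we likewise embed the group $P^-$ of invertible matrices $\mat10**$. The embeddings agree on $P^+\cap P^-$, since both lifts fix $\te$.

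When $a>r$ or $b>r$, let $z_{ab}(t)\in G$ be the image of $u_{ab}(t)$. We call these elements \emph{old}. Every Steinberg relation involving only old elements holds in $G$. Indeed, such a relation either takes place within $P^+$ or $P^-$, or concerns $[z_{ik}(s),z_{lj}(t)]$ with $k\neq l$. In the latter case, the corresponding square is singular by Lemma \ref{lem:squares}, with $p$ the matrix unit in position $(l,l)$. By \eqref{eq:closes}, the commutator fixes $\te$. It is therefore the chosen lift of its matrix, as required.

Next we construct $z_{ij}(t)$ for $i\neq j$. Take $k\neq l$, and put
\[
u=z_{il}(a),\quad v=z_{lk}(c),\quad w=z_{kj}(b),\quad y=[u,v]=z_{ik}(ac),\quad q=[v,w]=z_{lj}(cb).
\]
Then $u$ commutes with $w$, and $q$ commutes with $y$ and $w$. So $uqu^{-1}=[yv,w]=q[y,w]$, and hence $[u,q]=[y,w]$. That is,
\[
[z_{il}(a),z_{lj}(cb)]=[z_{ik}(ac),z_{kj}(b)].
\]
It follows that $[z_{ik}(a),z_{kj}(b)]$ is independent of $k$, and depends on $a,b$ only through $ab$. We denote it by $z_{ij}(ab)$.

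Fix $l$. The elements $z_{al}(t)$, for $a\neq l$ and $t\in R$, generate a subgroup $C_l$ of the copy of $P^+$, so elements of $C_l$ are determined by their matrices. Each old $z_{ab}(t)$ with $a,b\neq l$ normalises $C_l$. Choosing $k\neq l$ in the definition, we see that $z_{ij}(t)$ does too. So the Steinberg relations between $z_{ij}(t)$ and the generators of $C_l$ hold, because they hold for matrices. The same applies to the group generated by the $z_{la}(t)$. This proves all the commutator relations between $z_{ij}(t)$ and old elements. In particular,
\[
z_{ij}(a+b)=[z_{ik}(b)z_{ik}(a),z_{kj}(1)]=z_{ij}(a)z_{ij}(b).
\]
Now conjugate $z_{i'j'}(b)=[z_{i'k}(b),z_{kj'}(1)]$ by $z_{ij}(a)$, where $i\neq j'$. If $j\neq i'$, then both entries of the commutator are fixed. If $j=i'$, then we obtain
\[
z_{ij}(a)z_{jj'}(b)z_{ij}(a)^{-1}=[z_{ik}(ab)z_{jk}(b),z_{kj'}(1)]=z_{jj'}(b)z_{ij'}(ab),
\]
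and the last two factors commute by the previous case. So all the Steinberg relations hold, and $x_{ab}(t)\mapsto z_{ab}(t)$ defines an action satisfying (i) and (ii).

The edges meeting $\te$ are the $\te x^+(\al)$ and $\te x^-(\be)$. Since $\tX$ is connected, (iii) follows.

For (iv), write $g=s_q\cdots s_1$, with each factor of the form $x^+(\al)$ or $x^-(\be)$. Put $g_h=\phi(s_h\cdots s_1)$, with $g_0=1$. The edges $\te s_h\cdots s_1$ form a path over the chain $e_h=e^{g_h}$. Since $e\phi(s_h)^{-1}e=e$, induction gives $e_0\cdots e_h=eg_h$. So the product of the whole chain is $e\phi(g)=u\oplus0$.
\end{proof}

\begin{thm}\label{thm:stable}
If $R$ is any ring, $r\geq1$ and $n-r>\sr(R)$, then $\theta:H\to\GL_r(R)$ is an isomorphism.
\end{thm}

\begin{proof}
By Theorem \ref{thm:GH}, the elements of $H$ correspond to the edges of $\tX$ over $e$. By Proposition \ref{prop:action}, these are the edges $\te g$ with $g\in\Lambda$.

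Let $u\in\GL_r(R)$. By Theorem \ref{thm:stability}(i), $u\oplus\ell\in\EL_n(R)$ for some $\ell$. So $\theta$ is surjective, by Proposition \ref{prop:action}(iv). If $\te g$ represents an element of $\ker\theta$, then $\phi(g)=1\oplus\ell$ for some $\ell$. Parts (ii) and (iii) of Theorem \ref{thm:stability} give $g\in B^0K_{2,n}(R)=B^0$. Thus, $\te g=\te$.
\end{proof}

\begin{rem}
Every semilocal ring has stable rank $1$, so for such rings (and in particular for finite rings) Theorem \ref{thm:stable} covers all $1\leq r\leq n-2$. For Dedekind domains it covers all $1\leq r\leq n-3$. The conclusions of Theorem \ref{thm:stability} also hold for $R=\mathbb Z$ and $m=2$, by the Euclidean algorithm and \cite[Theorem 10.1]{Milnor}. So for integer matrices, $H\cong\GL_r(\mathbb Z)$ for all $1\leq r\leq n-2$.
\end{rem}

\subsection{Commutative rings}

For the rest of this section, $R$ is commutative and $m\geq3$. Note that $B^0$ is the image of $\St_m(R)$ in $\St_n(R)$. We can now state our main result.

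\begin{thm}\label{thm:main}
Let $R$ be any commutative ring, and let $1\leq r\leq n-3$. Then $B^0$ is normal in $\Lambda$, and
\[
H\cong\Lambda/B^0.
\]
Under this isomorphism, $\theta$ sends $gB^0$ to the upper left block of $\phi(g)$. Consequently, there is an exact sequence of groups
\[
K_{2,m}(R)\to K_{2,n}(R)\to H\to\GL_r(R)\times K_{1,m}(R)\to K_{1,n}(R),
\]
in which the last map is induced by $(u,\ell)\mapsto u\oplus\ell$.
\end{thm}

The proof needs two lemmas.

\begin{lemma}\label{lem:normal}
The group $\Lambda$ normalises each of $B^0$, $B^+$ and $B^-$.
\end{lemma}

\begin{proof}
Let $B$ be one of these groups, and let $g\in\Lambda$. By Theorem \ref{thm:SvdK}(i), $\phi(g)$ normalises $\phi(B)$, so $gBg^{-1}\subseteq BK_{2,n}(R)$. The group $B$ is perfect, since $m\geq3$, and $K_{2,n}(R)$ is central, by Theorem \ref{thm:SvdK}(ii). Passing to commutator subgroups gives $gBg^{-1}\subseteq B$. The same holds for $g^{-1}$.
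\end{proof}

\begin{lemma}\label{lem:good}
If $\al p=0$ and $p\be=\be$ for an idempotent $p\in M_m(R)$, then $[x^+(\al),x^-(\be)]\in B^0$.
\end{lemma}

\begin{proof}
Call a pair $(\al,\be)$ \emph{good} if $\al\be=0$ and $[x^+(\al),x^-(\be)]\in B^0$. Suppose $(\al,\be)$ and $(\al',\be)$ are good. Then $[x^+(\al'),x^-(\be)]$ acts on $x^+(\al)$ through the matrix $1-\be\al'$, and so commutes with it. It follows that $(\al+\al',\be)$ is good. Goodness is additive in the second variable in the same way.

We may therefore assume that $\al$ is supported in a single row $i$, and $\be$ in a single column $j$. If $i\neq j$, then the positions involved are acyclic, and the commutator is trivial because its matrix is. So assume $i=j$, and regard $\al$ and $\be$ as vectors of length $m$.

We claim that any such pair with $\al\be=0$ is good if $\al$ or $\be$ has a zero coordinate. By transposition, it is enough to treat the case $\al_k=0$. By additivity, we may assume that $\be$ is supported at $k$, or else that $\be_k=0$. In the first case, the positions $(k,i)$, $(i,l)$ and $(k,l)$, for $l\neq k$, are acyclic. Comparing matrices gives $[x^+(\al),x^-(\be)]=\prod_{l\neq k}x_{kl}(-\be_k\al_l)\in B^0$. In the second case, put
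\[
a=x_{ik}(1),\qquad b=\prod_{l\neq k}x_{kl}(\al_l),\qquad d=\prod_{l\neq k}x_{lk}(\be_l),\qquad v=x^+(\al),\qquad w=x^-(\be).
\]
Each of the following identities involves an acyclic set of positions, and may be checked with matrices:
\[
v=[a,b],\qquad wbw^{-1}=b,\qquad waw^{-1}=da.
\]
The elements $b,d\in B^0$ commute with $v$, because $\al_k=0$ and $\al\be=0$. Hence $wvw^{-1}=[da,b]=v[d,b]$, and so $[v,w]=[d,b]^{-1}\in B^0$. This proves the claim.

Next, a direct summand $N$ of $R^m$ that has rank at least $2$ at every prime is generated by those of its vectors that have a zero coordinate. This may be checked after localising. Over a local ring, $N$ projects isomorphically onto some set of at least two coordinates, and the resulting basis vectors each have a zero coordinate.

Choose an idempotent $c\in R$ such that $p$ has rank at least $2$ over $cR$, and at most $1$ over $(1-c)R$. Then $c\be$ is a sum of columns that are fixed by $p$ and have a zero coordinate. So $(\al,c\be)$ is good. Over $(1-c)R$, the matrix $1-p$ has rank at least $m-1\geq2$. So $(1-c)\al$ is a sum of rows that are annihilated by $p$ and have a zero coordinate. Also, $c\al$ is a sum of rows supported at single coordinates, each of which annihilates $(1-c)\be$. So $(\al,(1-c)\be)$ is good, and hence so is $(\al,\be)$.
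\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}.]
Let $Y$ be the graph with an edge $B^0g$ joining the vertices $B^+g$ and $B^-g$, for each $g\in\St_n(R)$. It is connected, since $B^+$ and $B^-$ generate $\St_n(R)$. The rule $B^0g\mapsto e^{\phi(g)}$ defines a map from $Y$ to the graph underlying $X$, compatible with right multiplication by $\St_n(R)$. The edges at the two ends of $B^0$ are the $B^0x^+(\al)$ and the $B^0x^-(\be)$. These correspond bijectively to the edges at the two ends of $e$. Since $\St_n(R)$ is transitive on the edges of $Y$, the map is a covering of graphs.

By Lemmas \ref{lem:squares} and \ref{lem:good}, together with \eqref{eq:closes}, every singular square containing $e$ lifts to a closed path through $B^0$. By transitivity, every lift of every singular square of $X$ is closed. Attaching $2$-cells along these lifts turns $Y$ into a connected covering of the complex $X$. Proposition \ref{prop:action} shows that $B^0g\mapsto\te g$ is a well-defined map of coverings $Y\to\tX$. As $\tX$ is simply connected, this map is an isomorphism.

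By Lemma \ref{lem:normal}, left multiplication by $\Lambda$ is a well-defined action on $Y$. It covers the identity map of $X$. The edges over $e$ are the $B^0g$ with $g\in\Lambda$, and $\Lambda/B^0$ acts simply transitively on them. So $\Lambda/B^0$ is the full group of deck transformations, which is $H$ by Theorem \ref{thm:GH}. The description of $\theta$ is Proposition \ref{prop:action}(iv).

Finally, define $H\to\GL_r(R)\times K_{1,m}(R)$ by $gB^0\mapsto(u,\ell\EL_m(R))$, where $\phi(g)=u\oplus\ell$. Its image consists of the pairs for which $u\oplus\ell\in\EL_n(R)$. Its kernel is $K_{2,n}(R)B^0/B^0$, and $K_{2,n}(R)\cap B^0$ is the image of $K_{2,m}(R)$. This gives the exact sequence.
\end{proof}

The next result can be read off from the exact sequence.

\begin{cor}\label{cor:equiv}
Let $R$ be commutative, and let $1\leq r\leq n-3$. Then $\theta$ is injective if and only if $K_{2,m}(R)\to K_{2,n}(R)$ is surjective and $K_{1,m}(R)\to K_{1,n}(R)$ is injective. It is surjective if and only if the image of $\GL_r(R)$ in $K_{1,n}(R)$ lies in that of $K_{1,m}(R)$. \qed
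\end{cor}

\begin{rem}
We have not determined $H$ outside the stable range when $R$ is non-commutative, or when $m=2$. Proposition \ref{prop:action} still applies in these cases, but our proofs of Lemmas \ref{lem:normal} and \ref{lem:good} do not.
\end{rem}

\section{Maximal subgroups for independence algebras}\label{sect:ind}

An \emph{independence algebra} is an algebra $A$ in which subalgebra generation $\la\ \ra$ is the closure operator of a matroid, and in which every map from a basis into $A$ extends to an endomorphism \cite{Gould}. The \emph{rank} of an endomorphism is the rank of its image. Two idempotents of $\End(A)$ are $\R$-related when they have the same kernel, and $\L$-related when they have the same image. In this section, the rank $n$ of $A$ may be infinite.

\begin{thm}\label{thm:ind}
Let $A$ be an independence algebra of rank $n$, and let $e\in\End(A)$ be an idempotent of finite rank $r$, with $1\leq r\leq n-2$. Then $\theta$ is an isomorphism from $H(e)$ to the automorphism group of the image of $e$.
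\end{thm}

We begin with a lemma on an arbitrary finitary matroid $\M$. An \emph{$r$-frame} is an $r$-tuple of distinct elements that form an independent set. A \emph{move} replaces one entry of a frame $U$ by an element outside the closure of $U$. Let $\Gamma_r(\M)$ be the graph of $r$-frames and moves. We form a complex $D_r(\M)$ by attaching $2$-cells whenever $U\cup\{w,w'\}$ is independent of size $r+2$. We fill the triangle obtained by putting $w$ or $w'$ into one position of $U$. We also fill the $4$-cycle obtained by putting $w$ and $w'$ into two different positions, in either order.

\begin{lemma}\label{lem:frames}
The complex $D_r(\M)$ is connected if $\M$ has rank at least $r+1$, and simply connected if $\M$ has rank at least $r+2$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $\Delta$ be the independence complex of $\M$. For a vertex $v$ of $\Delta$, the frames with first entry $v$ span a subcomplex $D^v\cong D_{r-1}(\M/v)$. Every other move changes the first entry, and so lies over an edge $\{v,w\}$ of $\Delta$. The moves over $\{v,w\}$ are indexed by the vertices of $D_{r-1}(\M/\{v,w\})$.

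If the rank is at least $r+1$, then each $D^v$ is connected, and each edge of $\Delta$ has a move over it. Since $\Delta$ is connected, so is $D_r(\M)$.

Suppose the rank is at least $r+2$. Then each $D^v$ is simply connected, and each $D_{r-1}(\M/\{v,w\})$ is connected. Every edge of the latter gives a filled $4$-cycle. So any two moves over $\{v,w\}$ are homotopic, up to paths in $D^v$ and $D^w$. Every triangle of $\Delta$ has a filled triangle over it, since contracting its vertices leaves rank at least $r-1$. Thus, $\pi_1(D_r(\M))$ is a quotient of $\pi_1(\Delta)$, which is trivial by Theorem \ref{thm:matroid}(i).
\end{proof}

Now let $1\leq r<n$ be finite, and fix a subalgebra $C$ with basis $c_1,\ldots,c_r$. We identify an $r$-frame $(v_1,\ldots,v_r)$ of $A$ with the embedding $U:C\to A$ given by $c_j\mapsto v_j$. Let $\Omega_r$ be the bipartite graph whose vertices are these embeddings $U$ and the surjections $Q:A\to C$, with an edge $(Q,U)$ whenever $UQ=1$. The map $(Q,U)\mapsto QU$ is a covering of the rank $r$ part of the Graham--Houghton graph, with $\Aut(C)$ acting simply transitively on the fibres.

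If a chain $e_0,\ldots,e_k$ lifts to the edges $(Q_0,U_0),\ldots,(Q_k,U_k)$, then $U_{h-1}Q_h=1$ for each $h$. Therefore
\begin{equation}\label{eq:product}
e_0\cdots e_k=Q_0U_k.
\end{equation}
So a closed chain lifts to a closed path precisely when its product is $e_0$. In particular, singular squares lift to closed paths, and we attach $2$-cells to $\Omega_r$ along all such lifts.

Every move $U\to U'$ is \emph{realised} by a path $U,Q,U'$. To see this, send the new entry to the same $c_j$ as the entry it replaces, and extend to a homomorphism $Q$. Conversely, the neighbours of a given $Q$ are all the tuples $(v_1,\ldots,v_r)$ with $v_jQ=c_j$ for each $j$. Two neighbours that differ in just one position are related by a move, because $Q$ is injective on $\la v_1,\ldots,v_r\ra$. It follows that
\begin{equation}\label{eq:moves}
\text{every path between frames in $\Omega_r$ is, up to backtracking, a sequence of realised moves.}
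\end{equation}
Also, $\Omega_r$ is connected, by Lemma \ref{lem:frames}, since every $Q$ has a neighbour.

\begin{proof}[\bf Proof of Theorem \ref{thm:ind}.]
By Theorem \ref{thm:GH} and \eqref{eq:product}, it suffices to show that the complex $\Omega_r$ is simply connected.

Suppose $Q$ and $Q'$ both realise a move $U\to U'$. They then agree on the subalgebra generated by $U$ and $U'$. Let $\eta$ be an idempotent with this subalgebra as its image. Then $U\eta=U$, $U'\eta=U'$ and $\eta Q=\eta Q'$. The square
\[
\begin{bmatrix}QU&QU'\\ \eta QU&\eta QU'\end{bmatrix}
\]
is vertically singular, so the paths $U,Q,U'$ and $U,\eta Q,U'$ are homotopic. The same holds with $Q'$ in place of $Q$. Hence all realisations of a move are homotopic.

By \eqref{eq:moves}, we obtain a surjection $\pi_1(\Gamma_r(A))\to\pi_1(\Omega_r)$. The boundary of a $2$-cell of $D_r(A)$ lies within an independent set $U\cup\{w,w'\}$. All of its moves are realised by a single $Q$, obtained by sending each element of this set to the $c_j$ indexed by its position. So the surjection factors through $\pi_1(D_r(A))$, which is trivial by Lemma \ref{lem:frames}.
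\end{proof}

\begin{rem}
The remaining ranks are easy when $n$ is finite. Idempotents of rank $0$ all have the same image, so $H(e)$ is trivial for $r=0$. For $r=n-1$, all singular squares are degenerate, so $H(e)$ is free.
\end{rem}

\section{\texorpdfstring{Presentations for $\End(A)$ and its ideals}{Presentations for End(A) and its ideals}}\label{sect:pres}

In this section, $A$ is an independence algebra of finite rank $n$.

\subsection{Idempotent presentations for the proper ideals}

The proper ideals of $\End(A)$ are the non-empty sets $I_r$ of endomorphisms of rank at most $r$, for $r<n$, and they are regular semigroups \cite{Gould}. The largest is the singular part $\Sing(A)=I_{n-1}$. Write $E_r$ for the set of idempotents of $I_r$. Consider the following relations over the alphabet $E_r$, each imposed whenever it holds in $\End(A)$:
\begin{align}
ef&=g&&\text{for $e,f,g\in E_r$}\tag{I1}\label{I1}\\
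ehf&=ef&&\text{for $e,f,h\in E_r$ with $fhe=h$}\tag{I2}\label{I2}\\
f_1f_2\cdots f_pf_1&=f_1&&\text{for $p\leq8$ and $f_1,\ldots,f_p\in E_r$ of rank $n-1$.}\tag{I3}\label{I3}
\end{align}
The last family is empty unless $r=n-1$.

\begin{thm}\label{thm:ideals}
Every proper ideal $I_r$ of $\End(A)$ has the semigroup presentation with generators $E_r$ and relations \eqref{I1}--\eqref{I3}.
\end{thm}

The following lemma takes the place of Lemma \ref{lem:frames} in rank $n-1$.

\begin{lemma}\label{lem:top}
For $n\geq2$, the graph $\Gamma_{n-1}(A)$ becomes simply connected on filling all closed walks of length at most $8$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the filled complex. For a basis $B$, let $\Gamma_B$ be the subcomplex spanned by the frames contained in $B$. Appending the unused element to a frame identifies the underlying graph of $\Gamma_B$ with the Cayley graph of $\Sym_n$ on the transpositions $s_i=(i\ n)$. These generators have the classical defining relations $s_i^2=(s_is_j)^3=(s_is_js_is_k)^2=1$, for distinct $i,j,k$ \cite[Chapter 6]{CM}. So $\Gamma_B$ is simply connected.

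If $B$ and $B'$ are adjacent bases, then $\Gamma_B\cap\Gamma_{B'}$ consists of the orderings of $B\cap B'$. Two orderings that differ by a transposition are joined by paths of length $3$ in both $\Gamma_B$ and $\Gamma_{B'}$, and the resulting hexagon is filled. So every loop in $\Gamma_B\cup\Gamma_{B'}$ is null-homotopic in $\Gamma$.

Choose a vertex in each $\Gamma_B$. Each edge of the basis graph now determines a homotopy class of paths between chosen vertices. This gives a homomorphism from the fundamental group of the basis graph to $\pi_1(\Gamma)$. It is surjective, because every move lies in some $\Gamma_B$, and distinct bases sharing an $(n-1)$-frame are adjacent.

Consider one of the cycles in Theorem \ref{thm:matroid}(ii), and fix an ordered set $Z$ of $n-2$ elements common to its bases. The intersections of consecutive bases have the form $Z\cup\{c_h\}$. The frames $(Z,c_h)$ form a closed walk of length at most $4$, which represents the image of the cycle. This walk is filled, so the homomorphism is trivial.
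\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:ideals}.]
Let $T$ be the semigroup defined by the presentation, and consider the natural map $T\to I_r$. An endomorphism of rank $0$ is idempotent. One of rank $q$, with $1\leq q\leq r$, has the form $QU$ for vertices $Q,U$ of $\Omega_q$. Since $\Omega_q$ is connected, \eqref{eq:product} expresses it as a product of idempotents of rank $q$. So the map is surjective.

The relations of $\IG(E_r)$, together with \eqref{I2}, define the free regular idempotent-generated semigroup $\RIG(E_r)$. This semigroup is regular, and its idempotents are exactly the elements of $E_r$ \cite{Nambooripad}; see also \cite{BMM2009}. As $T$ is a quotient of $\RIG(E_r)$, it is regular, and Lallement's Lemma shows that $T\to I_r$ separates idempotents. The kernel of this map is therefore contained in Green's relation $\mathscr H$ \cite[Section 2.4]{Howie}. By Green's Lemma, it is enough to prove injectivity on maximal subgroups.

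Each element of the maximal subgroup of $T$ at $e$ is the product of a closed chain at $e$ \cite{FitzGerald}. Suppose this product equals $e$ in $I_r$, and let $e$ have rank $q$. We must show that it equals $e$ in $T$. By \eqref{I1}, the product in $T$ of a closed chain depends only on its homotopy class in the Graham--Houghton graph. This settles the case $q=0$, where the graph is a star. Otherwise, the chain lifts to a closed path in $\Omega_q$, by \eqref{eq:product}.

If $q\leq n-2$, then this path can be contracted across singular squares, by the proof of Theorem \ref{thm:ind}. These squares are rectangular bands, so by \eqref{I1} the product around each of them is idempotent in $T$. The required equality follows.

If $q=n-1$, then each move has a unique realisation. By \eqref{eq:moves} and Lemma \ref{lem:top}, we need only consider a closed walk $U_0,U_1,\ldots,U_p=U_0$ of $p\leq8$ moves, realised by $Q_1,\ldots,Q_p$. Put $f_h=Q_hU_h$. The corresponding chain is $f_1,Q_2U_1,f_2,\ldots,f_p,Q_1U_0,f_1$. By \eqref{I1}, its product in $T$ is $f_1f_2\cdots f_pf_1$. This equals $f_1$ in $\End(A)$ by \eqref{eq:product}, and hence in $T$ by \eqref{I3}.
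\end{proof}

\subsection{\texorpdfstring{A presentation for $\End(A)$}{A presentation for End(A)}}

Fix a basis $x_1,\ldots,x_n$ of $A$, and regard $\pi\in\Sym_n$ as the automorphism $x_i\mapsto x_{i\pi}$. For $j\in\bn$ and $t\in A$, let $\la j,t\ra$ be the endomorphism that sends $x_j$ to $t$ and fixes the other basis elements. We call it an \emph{instruction} with \emph{target} $j$. Multiplying $\al\in\End(A)$ on the left by $\la j,t\ra$ replaces the $j$th entry of $(x_1\al,\ldots,x_n\al)$ by $t\al$.

We say that $t$ \emph{involves} $x_j$ if it is not in the subalgebra generated by the other basis elements. By the exchange property, $t$ lies in the subalgebra generated by the basis elements it involves. The instruction $\la j,t\ra$ is invertible if $t$ involves $x_j$, and is idempotent otherwise. For a free group act, the singular instructions $\la j,ax_i\ra$ are the idempotent generators used in \cite{FADEG}.

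Take the permutations and the instructions as letters, and consider the relations
\begin{align}
\pi\cdot\rho=\pi\rho,\qquad 1_{\Sym_n}&=\la j,x_j\ra=1\tag{E1}\label{E1}\\
\la j,t\ra\,\pi&=\pi\,\la j\pi,t\pi\ra\tag{E2}\label{E2}\\
\la i,s\ra\la j,t\ra&=\tau\,\la k,s'\ra\la l,t'\ra.\tag{E3}\label{E3}
\end{align}
In \eqref{E3}, the targets $i,j,k,l$ lie in a set of at most two indices, and $\tau$ is a permutation of that set. The relation is imposed whenever its two sides agree on the corresponding basis elements, which is a condition of at most two equations in $A$. By \eqref{E1}, either side may have fewer than two instructions.

\begin{thm}\label{thm:End}
For every independence algebra $A$ of finite rank, $\End(A)$ has the monoid presentation with generators the permutations and instructions, and relations \eqref{E1}--\eqref{E3}.
\end{thm}

Write $\sim$ for the congruence generated by these relations, all of which hold in $\End(A)$. We deal with automorphisms first.

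\begin{lemma}\label{lem:Aut}
Every automorphism is represented by a word in permutations and invertible instructions, and any two such words representing it are $\sim$-equivalent.
\end{lemma}

\begin{proof}
Identify automorphisms with ordered bases. Starting from an ordered basis, each walk in the basis graph is carried out by a unique sequence of non-trivial invertible instructions, multiplied on the left. The first assertion follows, since the basis graph is connected.

By \eqref{E1} and \eqref{E3}, the letters in question are invertible modulo $\sim$. So it is enough to consider a word representing the identity. By \eqref{E1} and \eqref{E2}, we may write it as $\pi w$, where $w$ is the sequence of instructions carrying out a closed walk. We show that every such $w$ is equivalent to a permutation; that permutation must then be $\pi^{-1}$.

Reordering the starting basis conjugates the word of a walk by a permutation, by \eqref{E2}. Backtracking can be removed using \eqref{E1} and \eqref{E3}. Each cycle in Theorem \ref{thm:matroid}(ii) splits into two walks of length at most $2$ with the same ends. Both walks alter the same two positions only, and their results agree up to the order of these positions. So their words are related by \eqref{E3}. Thus, up to $\sim$ and a permutation on the left, $w$ depends only on the homotopy class of the walk in the filled basis graph. This class is trivial.
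\end{proof}

We may now treat automorphisms as letters, multiplied as in $\Aut(A)$.

\begin{proof}[\bf Proof of Theorem \ref{thm:End}.]
The following is an instance of \eqref{E3}:
\begin{equation}\label{eq:swap}
\la l,s\ra\la k,t\ra\sim\la k,t\ra\big\la l,s\la k,t\ra\big\ra\qquad\text{if $k\neq l$ and $t$ does not involve $x_l$.}
\end{equation}
For $J\subseteq\bn$, a \emph{$J$-block} is a word $\ve=\prod_{j\in J}\la j,t_j\ra$ in which no $t_j$ involves any $x_l$ with $l\in J$. Its factors commute, by \eqref{eq:swap}. A \emph{reduced word of type $J$} is a word $\ve g$, with $\ve$ a $J$-block and $g\in\Aut(A)$.

An endomorphism $\al$ is represented by such a word exactly when the $x_l\al$, for $l\notin J$, are distinct and form a basis of its image. Indeed, in that case we extend $x_l\mapsto x_l\al$ to an automorphism $g$, and put $t_j=x_j\al g^{-1}$. So the letters generate $\End(A)$. The proof is completed in three steps.

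\medskip\noindent\textbf{Step 1.} \emph{Reduced words of the same type $J$ representing the same endomorphism are equivalent.}

Such words have the form $\ve hg$ and $\ve g$, where $h$ fixes $x_l$ for all $l\notin J$. The bases containing these $x_l$ are connected by exchanges. So $h$ is a product of transpositions in $J$ and invertible instructions with targets in $J$. For distinct $i,j\in J$, relations \eqref{E2} and \eqref{E3} give
\[
\la j,t_j\ra\la j,s\ra\sim\la j,t_j\ra\qquad\text{and}\qquad\la i,t_i\ra\la j,t_j\ra(i\ j)\sim(i\ j)\la j,t_i\ra\la i,t_j\ra\sim\la i,t_i\ra\la j,t_j\ra.
\]
Hence $\ve h\sim\ve$.

\medskip\noindent\textbf{Step 2.} \emph{If $t_j$ involves $x_l$, then $\ve g$ is equivalent to a reduced word of type $J'=(J\setminus\{j\})\cup\{l\}$.}

Let $h$ be the automorphism $(j\ l)\la l,t_j\ra$, and put $t'=x_lh^{-1}$. By the exchange property, $h$ maps the subalgebra generated by $\{x_i:i\notin J'\}$ onto the one generated by $\{x_i:i\notin J\}$. So $t'$ lies in the former. We have $\la j,t_j\ra=\la l,t'\ra h$ in $\End(A)$, and this identity follows from \eqref{E2} and \eqref{E3}. Put $\la j,t_j\ra$ last in $\ve$, make this replacement, and move $\la l,t'\ra$ to the front using \eqref{eq:swap}. The result is a $J'$-block followed by $hg$, as required.

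The complements of the possible types for $\al$ are the bases of the matroid on $\bn$ defined by $(x_1\al,\ldots,x_n\al)$. Step 2 realises every exchange between these bases. Together with Step 1, this shows that all reduced words representing $\al$ are equivalent.

\medskip\noindent\textbf{Step 3.} \emph{Every word is equivalent to a reduced word.}

The empty word is reduced, so it suffices to multiply a reduced word $\ve g$ on the left by a letter. For a permutation, we apply \eqref{E2}. Consider an instruction $\la l,s\ra$. If some $t_j$ involves $x_l$, use Step 2 to arrange that $l\in J$. So in every case we may assume that no $t_j$ involves $x_l$. By \eqref{eq:swap}, and by \eqref{E3} for the factor with target $l$ if there is one,
\[
\la l,s\ra\,\ve\sim\Big(\prod_{j\in J\setminus\{l\}}\la j,t_j\ra\Big)\la l,s\ve\ra.
\]
The element $s\ve$ involves no $x_j$ with $j\in J$. If it involves $x_l$, then $l\notin J$, and the last factor is invertible and can be absorbed into $g$. Otherwise, the right-hand side is a $(J\cup\{l\})$-block. Either way we obtain a reduced word.
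\end{proof}

\section{An application to the homotopy groups of spheres}\label{sect:spheres}

We return to the notation of Section \ref{sect:rings}, with $m\geq3$, and take $R$ to be a commutative real Banach algebra. Let $V$ be the space of right invertible $r\times n$ matrices over $R$, with base point $v_0=[\,1\ \ 0\,]$. Although $\IG(E)$ is defined without reference to any topology, it detects the fundamental group of $V$.

\begin{thm}\label{thm:Banach}
If $R$ is a commutative real Banach algebra, and $1\leq r\leq n-3$, then the kernel of $\theta:H\to\GL_r(R)$ is isomorphic to $\pi_1(V,v_0)$.
\end{thm}

The group $\EL_n(R)$ is the identity component of $\SL_n(R)$. Let $\widetilde G$ be its universal covering group. Lifting the continuous maps $t\mapsto u_{ab}(t)$ gives a homomorphism $\psi:\St_n(R)\to\widetilde G$. Every element of $\SL_n(R)$ near $1$ is a product of a fixed number of elementary matrices that depend continuously on it. So the image of $\psi$ is open, and $\psi$ is surjective; see \cite[Section 7]{Milnor}.

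\begin{lemma}\label{lem:kerpsi}
We have $\ker\psi\subseteq B^0$.
\end{lemma}

\begin{proof}
Let $Z=B^0\cap K_{2,n}(R)$, a central subgroup of $\St_n(R)$. If an element of $K_{2,n}(R)$ is a product of generators involving just two indices, then it lies in $Z$, since it is central and has a conjugate in $B^0$.

We use the following facts from \cite[Section 9]{Milnor}. The groups $N^+$ and $N^-$ generated by the $x_{ab}(t)$ with $a<b$ and with $a>b$, respectively, map isomorphically onto the unitriangular groups. For a unit $u$, the element $h_{ab}(u)$ involves only the indices $a,b$, and lifts the diagonal matrix with entries $u,u^{-1}$ in these positions. The group $D$ generated by these elements normalises $N^+$ and $N^-$. Finally, $D\cap K_{2,n}(R)$ is generated by Steinberg symbols, which can be written using two indices and so lie in $Z$.

It follows that the subset $N^-DN^+$ of $\St_n(R)/Z$ maps bijectively onto the set of matrices in $\SL_n(R)$ with a lower--diagonal--upper factorisation. This set is an open neighbourhood of $1$. Write $\sigma$ for the inverse bijection. We claim that $\sigma(g)\sigma(h)=\sigma(gh)$ for $g,h$ near $1$, or equivalently that $\sigma(g)\sigma(h)\in N^-DN^+$.

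This is clear if $h$ is upper triangular. Suppose $h=u_{c+1,c}(t)$, and write $\sigma(g)=v\,x_{c,c+1}(s)\,w$. Here $v\in N^-D$, and $w$ is in the subgroup generated by the $x_{ab}$ with $a<b$ and $(a,b)\neq(c,c+1)$. That subgroup is normalised by $x_{c+1,c}(t)$. Since $s$ and $t$ are small, $u=1+st$ is a unit. Comparing matrices, and noting that only two indices occur, we have
\[
x_{c,c+1}(s)x_{c+1,c}(t)\equiv x_{c+1,c}(tu^{-1})\,h_{c,c+1}(u)\,x_{c,c+1}(su^{-1})\pmod Z.
\]
So the claim holds in this case too. A general $h$ near $1$ is a product of boundedly many matrices $u_{c+1,c}(t)$ with small $t$, followed by an upper triangular matrix near $1$. (The other lower elementary matrices are iterated commutators of these, and their parameters can be kept small by rescaling with real numbers.) The claim follows by induction on the number of factors.

By the monodromy principle \cite[Chapter II]{Chevalley}, the local homomorphism $\sigma$ extends to a homomorphism $\widetilde G\to\St_n(R)/Z$. Its composite with $\psi$ sends $x_{ab}(t)$ to $x_{ab}(t)Z$ for small $t$, and hence for all $t$. So $\ker\psi\subseteq Z$.
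\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:Banach}.]
Let $\Lambda_1$ be the set of $g\in\Lambda$ for which $\phi(g)$ has upper left block $1$. By Theorem \ref{thm:main}, $\ker\theta\cong\Lambda_1/B^0$.

The orbit map $\widetilde G\to V$, $g\mapsto v_0g$, has continuous local sections. Indeed, a matrix near $v_0$ can be completed continuously to a block upper triangular matrix of determinant $1$ near the identity. So the orbit map is a principal bundle over the component of $v_0$. Writing $F$ for the stabiliser of $v_0$, and $F^0$ for its identity component, we obtain $\pi_1(V,v_0)\cong F/F^0$.

Now $\psi^{-1}(F)$ consists of the elements whose matrices have the form $\mat10**$, so it equals $\Lambda_1B^-$. The subgroup $\psi(B^-)$ is path connected. It is also open in $F$, by the continuous factorisation of matrices near $1$ in $\SL_m(R)$. So $\psi(B^-)=F^0$. Lemma \ref{lem:kerpsi} now gives
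\[
F/F^0\cong\Lambda_1B^-/B^-\cong\Lambda_1/(\Lambda_1\cap B^-)=\Lambda_1/B^0.\qedhere
\]
\end{proof}

Write $C(S^d)$ for the ring of continuous real functions on the $d$-sphere, and $V_{n,r}$ for the Stiefel manifold of orthonormal $r$-frames in $\mathbb R^n$.

\begin{cor}\label{cor:spheres}
If $R=C(S^d)$, with $d\geq1$, and if $1\leq r\leq n-3$, then $\ker\theta\cong\pi_{d+1}(V_{n,r})$. In particular, for $r=1$ and $n\geq4$, there is an exact sequence
\[
1\to\pi_{d+1}(S^{n-1})\to H\to\GL_1(R)\to1.
\]
\end{cor}

\begin{proof}
By the Gram--Schmidt process, $V$ is homotopy equivalent to the space of maps $S^d\to V_{n,r}$, with a constant map as base point. Evaluation at a point is a fibration over $V_{n,r}$. It has a section, and its fibre is the space of based maps. Since $V_{n,r}$ is simply connected, $\pi_1(V,v_0)\cong\pi_{d+1}(V_{n,r})$. When $r=1$, we have $V_{n,1}=S^{n-1}$. In this case $\theta$ is surjective, because $\operatorname{diag}(u,u^{-1},1,\ldots,1)\in\EL_n(R)$ for every unit $u$.
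\end{proof}

\begin{rem}
The ring $C(S^{m-1})$ has stable rank $m$ \cite{Vas71}, and $\pi_m(V_{n,r})\neq0$ when $m=n-r$. So the bound in Theorem \ref{thm:stable} is sharp for every $r\geq1$ and $m\geq3$. In particular, no condition on $r$ and $n$ of the kind used in \cite{DG} can make $\theta$ an isomorphism over all commutative rings.
\end{rem}

\footnotesize
\begin{thebibliography}{99}

\bibitem{Bass} H. Bass. $K$-theory and stable algebra. \emph{Publ. Math. IH\'ES}, 22:5--60, 1964.

\bibitem{Bjorner} A. Bj\"orner. The homology and shellability of matroids and geometric lattices. In \emph{Matroid applications}, pages 226--283. Cambridge University Press, 1992.

\bibitem{BMM2009} M. Brittenham, S. W. Margolis and J. Meakin. Subgroups of the free idempotent generated semigroups need not be free. \emph{J. Algebra}, 321:3026--3042, 2009.

\bibitem{BMM2010} M. Brittenham, S. W. Margolis and J. Meakin. Subgroups of free idempotent generated semigroups: full linear monoids. arXiv:1009.5683, 2010.

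\bibitem{CDEGZ} S. Carson, I. Dolinka, J. East, V. Gould and R. Zenab. Product decompositions of semigroups induced by action pairs. arXiv:2204.13833, 2022.

\bibitem{Chevalley} C. Chevalley. \emph{Theory of Lie groups I}. Princeton University Press, 1946.

\bibitem{CM} H. S. M. Coxeter and W. O. J. Moser. \emph{Generators and relations for discrete groups}. Springer, fourth edition, 1980.

\bibitem{Dennis} R. K. Dennis. Stability for $K_2$. In \emph{Lecture Notes in Math.} 353, pages 85--94. Springer, 1973.

\bibitem{DGY} I. Dolinka, V. Gould and D. Yang. Free idempotent generated semigroups and endomorphism monoids of free $G$-acts. \emph{J. Algebra}, 429:133--176, 2015.

\bibitem{DG} I. Dolinka and R. D. Gray. Maximal subgroups of free idempotent generated semigroups over the full linear monoid. \emph{Trans. Amer. Math. Soc.}, 366:419--455, 2014.

\bibitem{Easdown} D. Easdown. Biordered sets come from semigroups. \emph{J. Algebra}, 96:581--591, 1985.

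\bibitem{East} J. East. Defining relations for idempotent generators in finite full transformation semigroups. \emph{Semigroup Forum}, 86:451--485, 2013.

\bibitem{Erdos} J. A. Erdos. On products of idempotent matrices. \emph{Glasgow Math. J.}, 8:118--122, 1967.

\bibitem{FADEG} Y.-Y. Feng, A. Al-Aadhami, I. Dolinka, J. East and V. Gould. Presentations for singular wreath products. arXiv:1609.02441, 2016.

\bibitem{FitzGerald} D. G. FitzGerald. On inverses of products of idempotents in regular semigroups. \emph{J. Austral. Math. Soc.}, 13:335--337, 1972.

\bibitem{FL} J. Fountain and A. Lewin. Products of idempotent endomorphisms of an independence algebra of finite rank. \emph{Proc. Edinburgh Math. Soc.}, 35:493--500, 1992.

\bibitem{Gould} V. Gould. Independence algebras. \emph{Algebra Universalis}, 33:294--318, 1995.

\bibitem{GR} R. Gray and N. Ru\v skuc. On maximal subgroups of free idempotent generated semigroups. \emph{Israel J. Math.}, 189:147--176, 2012.

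\bibitem{GRTn} R. Gray and N. Ru\v skuc. Maximal subgroups of free idempotent-generated semigroups over the full transformation monoid. \emph{Proc. London Math. Soc.}, 104:997--1018, 2012.

\bibitem{Howie1966} J. M. Howie. The subsemigroup generated by the idempotents of a full transformation semigroup. \emph{J. London Math. Soc.}, 41:707--716, 1966.

\bibitem{Howie} J. M. Howie. \emph{Fundamentals of semigroup theory}. Oxford University Press, 1995.

\bibitem{vdK} W. van der Kallen. Another presentation for Steinberg groups. \emph{Indag. Math.}, 39:304--312, 1977.

\bibitem{Maurer} S. B. Maurer. Matroid basis graphs I. \emph{J. Combin. Theory Ser. B}, 14:216--240, 1973.

\bibitem{Milnor} J. Milnor. \emph{Introduction to algebraic $K$-theory}. Princeton University Press, 1971.

\bibitem{Nambooripad} K. S. S. Nambooripad. Structure of regular semigroups I. \emph{Mem. Amer. Math. Soc.}, 22(224), 1979.

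\bibitem{RY} N. Ru\v skuc and Z. Yayi. Relational depth of transformation semigroups and their ideals. arXiv:2604.02495, 2026.

\bibitem{Suslin} A. A. Suslin. On the structure of the special linear group over polynomial rings. \emph{Math. USSR Izv.}, 11:221--238, 1977.

\bibitem{SuslinStab} A. A. Suslin. Stability in algebraic $K$-theory. In \emph{Lecture Notes in Math.} 966, pages 304--333. Springer, 1982.

\bibitem{Vas69} L. N. Vaserstein. On the stabilization of the general linear group over a ring. \emph{Math. USSR Sb.}, 8:383--400, 1969.

\bibitem{Vas71} L. N. Vaserstein. Stable rank of rings and dimensionality of topological spaces. \emph{Funct. Anal. Appl.}, 5:102--110, 1971.

\bibitem{Vas75} L. N. Vaserstein. On the stabilization of Milnor's $K_2$-functor. \emph{Uspekhi Mat. Nauk}, 30(1):224, 1975.

\bibitem{YG} D. Yang and V. Gould. Free idempotent generated semigroups and endomorphism monoids of independence algebras. \emph{Semigroup Forum}, 93:535--553, 2016.

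\end{thebibliography}
\end{document}
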